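\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\hM}{h_{\overline{\mathcal{M}}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
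\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}

\numberwithin{equation}{subsection}

\begin{document}

\title{Lowest height on orbits and height on GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The height of a point on a GIT quotient is obtained by minimising a norm on its orbit at each place separately. Maculan asked when it equals the infimum of the heights of the algebraic points of the orbit. We show that the answer is governed by strictly semi-stable points.

For a point with potentially stable reduction everywhere, equality holds only if a single translate is minimal at all places, up to a twist by a fixed torus. For a simple group, on the other hand, equality is forced by $p$-adic proximity to a suitable strictly semi-stable point. Among integral forms of given degree $d\ge3$ in $n$ variables, equality holds with density $0$ for binary forms of odd degree $d \ge 5$, and with density $1$ for binary quartics and ternary cubics. In every other case with moduli, it holds for a positive proportion of forms and fails for a positive proportion.
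\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Burnol \cite{Bur} attached a canonical height to the quotient of a projective space by a reductive group. Lower bounds for the height of semi-stable points were then obtained by Bost \cite{Bos}, Zhang \cite{Zha}, Gasbarri \cite{Gas} and Chen \cite{Che}. Maculan \cite{Mac} brought these results together around his Fundamental Formula, which expresses the height on the quotient through the minima of the local norms on an orbit. As regards lower bounds, Chen and Yuan \cite{CY} have recently removed the error term for tensor products, and thereby proved Bost's conjecture.

The Fundamental Formula allows a different element of the group at each place. If one looks instead for the simplest equation of a given hypersurface, one algebraic change of variables has to serve at all places. The resulting invariant, the lowest height on the orbit, is at least the height on the quotient. Maculan asked when the two agree \cite[\S 2.2.1, Question 1]{Mac}. He showed that they do for semi-simple endomorphisms, and that they do not for a Jordan block and for some actions of $\mathbf{G}_m$. We know of no general result on this question. The absolute Siegel lemma \cite{RT,GR} concerns a difference of the same nature, and bounds it by a positive constant.

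\

One expects equality to be exceptional. At an archimedean place, the elements that put a stable point in minimal position form a coset of a maximal compact subgroup. This coset has empty interior, and nearly all conjugates of an algebraic element would have to approach it. We confirm the expectation for points with potentially stable reduction everywhere, and we characterise equality for them (Theorem \ref{Thm:Rigidity}).

Our main result is that the expectation is wrong for a simple group as soon as strictly semi-stable points exist. A congruence condition at one prime then makes the difference vanish \emph{exactly}, and translates of nearly optimal height are Zariski dense in the orbit (Theorem \ref{Thm:Flexibility}). For integral forms, the two phenomena yield the trichotomy stated in the abstract (Theorem \ref{Thm:Trichotomy}). They also give a closed formula for the lowest height of a plane cubic with prescribed rational invariant $j$, under two mild conditions on $j$ (Theorem \ref{Thm:Cubics}).

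The first half of the argument rests on a gap for small points of reductive groups. It is a close relative of Breuillard's height gap theorem \cite{Bre}, and we borrow from Chen, Hurtado and Lee \cite{CHL} the idea of using Thom's almost laws \cite{Tho}.

The second half is a theorem of Fekete--Szeg\H{o} type on the group; see \cite{Rum} for curves. We deduce the existence of small points from the absence of small functions, by a theorem of Balla\"y \cite{Bal}. This principle is also found in \cite{Smi,QY}. The new step is to exclude small functions. Near a strictly semi-stable point, the minimal positions contain a long piece of a one-parameter subgroup. A zero estimate shows that every regular function grows along one of its Galois conjugates, at a rate proportional to its degree.

Some points are left open. We do not decide equality for each individual point lying between the two regimes. In the mixed case of the trichotomy we bound the lower and upper densities, but do not prove that they coincide.

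\subsection{Structure of the paper}
The results are stated in Section \ref{Sec:Statements}, and Section \ref{Sec:Local} contains the local estimates. Obstructions to equality are studied in Section \ref{Sec:Rigidity}, and sufficient conditions in Section \ref{Sec:Flexibility}. Densities are treated in Section \ref{Sec:Densities}.

\subsection{Conventions}

\subsubsection{Places}
Unless a field is specified, a place $v$ is a place of $\Qb$. Its absolute value extends the usual real or $p$-adic one, and $\C_v$ is the completion. A place $w$ of a number field $L$ has mass $n_w=[L_w:\Q_w]/[L:\Q]$. If $\phi_v$ depends only on the restriction of $v$ to $L$, we write
$$\int\phi_v:=\sum_w n_w\phi_w .$$
Every quantity built from data defined over $L$ is of this kind, and its integral is unchanged by Galois conjugation of the data. The archimedean places have total mass $1$. The Product Formula reads $\int\log|a|_v=0$ for $a\in\Qb^\times$.

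\subsubsection{Stability}
Reductive groups have connected fibres. A point $[x]$ of a projective space is \emph{stable} if the vector $x$ has closed orbit and finite stabiliser. It is \emph{strictly semi-stable} if it is semi-stable and not stable.

\subsubsection{Densities}
Densities in $\Z^N$ are taken with respect to the cubes $[-X,X]^N$ as $X\to\infty$.

\section{Statement of the main results}\label{Sec:Statements}

\subsection{The question}

\subsubsection{Notation}
Let $K$ be a number field and $\mathcal G$ an $\oo_K$-reductive group with generic fibre $G$. For $v$ finite, let $\U_v\subset G(\C_v)$ be the group of integral points. At the archimedean places of $K$ choose maximal compact subgroups $\U_v\subset G(\C_v)$, compatibly with complex conjugation. Let $\mathcal G$ act linearly on a hermitian vector bundle $\overline{\mathcal F}$ with generic fibre $F$, whose norms are $\U_v$-invariant.

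The height of a $\Qb$-point $P=[x]$ of $\P(F)$ is $h(P)=\int\log\|x\|_v$. Its \emph{translates} are the points $gP$. For $P$ semi-stable put
$$r_v(x):=\inf_{g\in G(\C_v)}\|gx\|_v,\qquad \iota_v(P):=\log r_v(x)-\log\|x\|_v\le0 .$$
A $\C_v$-point is \emph{minimal} at $v$ if its instability measure $\iota_v$ vanishes. Let $\pi$ be the quotient map and $\hM$ the height on the quotient. The Fundamental Formula \cite[Theorem 1.6]{Mac} says that $\iota_v(P)=0$ above almost all primes and that
\begin{equation}\label{Eq:Fundamental}
\hM(\pi(P))=h(P)+\int\iota_v(P)=\int\log r_v(x).
\end{equation}
At a finite place, a point is minimal if and only if its reduction is semi-stable \cite[Proposition 1.5]{Mac}. At every place, a stable point has a minimal translate over $\C_v$; see \cite{KN} and \cite[Corollary 7.9]{Mac}.

\begin{deff}
A semi-stable $\Qb$-point $P$ is \emph{tight} if
$$\inf_{g\in G(\Qb)}h(gP)=\hM(\pi(P)).$$
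It is \emph{densely tight} if, for every $\epsilon>0$, its translates of height at most $\hM(\pi(P))+\epsilon$ are Zariski dense in its orbit.
\end{deff}

\subsubsection{Length}
Fix a closed embedding $\mathcal G\to\GL(\mathcal E)$ and $\U_v$-invariant hermitian norms on $\mathcal E$. Replace $\mathcal E$ by $\mathcal E\oplus\mathcal E^\vee$ and call $E$ its generic fibre. Then $G$ is closed in $\End(E)$. The logarithm of the operator norm, $\ell_v(g):=\log\|g\|_v$, is non-negative, subadditive and invariant under inversion. It vanishes exactly on $\U_v$. For $P$ stable we set
$$\delta_v(P):=\inf\{\ell_v(g): g\in G(\C_v),\ gP\text{ is minimal at }v\}.$$
For $\Qb$-points we write $\ell(g)=\int\ell_v(g)$ and $\delta(P)=\int\delta_v(P)$.

\subsubsection{Reduction to closed orbits}
Maculan also considers the infimum of the height on the fibre of $\pi$. The next result shows that it equals the height on the quotient if and only if the closed orbit of the fibre is tight.

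\begin{theo}\label{Thm:Closed}
Let $P$ be semi-stable. There is $\epsilon>0$ such that every $\Qb$-point $Q$ with $\pi(Q)=\pi(P)$ and $h(Q)\le\hM(\pi(P))+\epsilon$ lies on the closed orbit of the fibre. In particular, the orbit of a tight point is closed in the semi-stable locus.
\end{theo}

\subsection{Rigidity}

\begin{theo}\label{Thm:Small}
There are $\epsilon_0>0$ and an algebraic subgroup $N\subset G_{\Qb}$, whose identity component $T$ is a torus, with the following properties:
\begin{enumerate}
\item every $g\in G(\Qb)$ with $\ell(g)\le\epsilon_0$ belongs to $N$;
\item for every $v$ and $t\in T(\C_v)$ one has $\ell_v(t)=\max_\chi\log|\chi(t)|_v$, where $\chi$ ranges over the weights of $T$ on $E$.
\end{enumerate}
\end{theo}

We say that $P$ has \emph{potentially stable reduction} at a finite place $v$ if $gP$ has stable reduction for some $g\in G(\C_v)$.

\begin{theo}\label{Thm:Rigidity}
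Let $P$ be a stable $\Qb$-point with potentially stable reduction at all finite places. Then $P$ is tight if and only if it has a translate $Q$ over $\Qb$ such that:
\begin{enumerate}
\item $Q$ is minimal at every finite place;
\item for every archimedean $v$ there is $t_v\in T(\C_v)$ with $t_vQ$ minimal at $v$;
\item $\int_{v\mid\infty}\log|\chi(t_v)|_v=0$ for every character $\chi$ of $T$.
\end{enumerate}
\end{theo}

The numbers $|\chi(t_v)|_v$ depend only on $Q$ and $v$, by Lemma \ref{Lem:Coercive}, so the integral in (3) is well defined.

\subsection{Flexibility}
Write $\dist_v([x],[y])=\|x\wedge y\|_v/(\|x\|_v\|y\|_v)$.

\begin{theo}\label{Thm:Flexibility}
Suppose that $G$ is semi-simple, and that some semi-stable point is fixed by a one-parameter subgroup which projects non-trivially to each simple factor of the adjoint group of $G_{\Qb}$. Then, for infinitely many finite places $\mathfrak p$ of $K$, there are a point $P_1\in\P(F)(K_{\mathfrak p})$ with semi-stable reduction and a constant $C>0$ such that every stable $P\in\P(F)(K)$ satisfying
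$$\dist_{\mathfrak p}(P,P_1)\le e^{-C(1+\delta(P))}$$
is densely tight.
\end{theo}

If $G$ is absolutely almost simple, the hypothesis just says that a strictly semi-stable point exists. Indeed, the closed orbit in the fibre of such a point has a reductive stabiliser of positive dimension.

\begin{cor}\label{Cor:Positive}
Suppose that $K=\Q$, that $G$ is absolutely almost simple, and that $\P(F)$ contains both stable and strictly semi-stable geometric points. Then the vectors $x\in\mathcal F$ for which $[x]$ is densely tight have positive lower density.
\end{cor}

\subsection{The case of hypersurfaces}
Let $\SL_n$ act on $\mathcal F=\Sym^d\Z^n$, with $\SU(n)$ as compact subgroup. We use Bombieri's norm, for which monomials are orthogonal and $\|x^\alpha\|^2=\alpha!/d!$. Forms of non-zero discriminant are stable and have density $1$.

\begin{theo}\label{Thm:Trichotomy}
Let $n\ge2$, $d\ge3$ and $(n,d)\ne(2,3)$. The set of tight integral forms of degree $d$ in $n$ variables has
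\begin{enumerate}
\item density $0$, if $n=2$ and $d$ is odd;
\item density $1$, if $(n,d)=(2,4)$ or $(3,3)$;
\item lower density $>0$ and upper density $<1$, in all other cases.
\end{enumerate}
\end{theo}

\begin{theo}\label{Thm:Cubics}
There is an absolute constant $N_0$ with the following property. Let $j\in\Q$. Suppose that the prime-to-$3$ part of its denominator $\den(j)$ is at least $N_0$, and that the polynomial $a^3(a^3-216)^3+j(a^3+27)^3$ is irreducible over $\Q$. Let $a\in\C$ be a root of it. Then the infimum of the heights of the ternary cubics over $\Qb$ with invariant $j$ equals
$$\frac1{12}\log\den(j)+\frac12\log\Big(3+\frac{|a|^2}{6}\Big)-\frac14\log|a^3+27| .$$
\end{theo}

\section{Local estimates}\label{Sec:Local}

We use the Cartan decomposition in the following form. If $v$ is finite, every $g\in G(\C_v)$ can be written $utu'$, with $u,u'\in\U_v$ and $t$ in a fixed split maximal torus of $\mathcal G$ over the ring of integers of $\C_v$. This follows from the case of local fields, because $\U_v$ is open. If $v$ is archimedean, then $g=u\exp X$ with $u\in\U_v$ and $X\in i\Lie\U_v$, and $\ell_v(g)=\|X\|$.

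\subsection{Growth of regular functions}
The \emph{degree} of a regular function $f$ on $G$ is the least degree of a polynomial on $\End(E)$ inducing it. Translations preserve the degree. Put $\|f\|_v=\sup_{\U_v}|f|_v$. For $0\ne f\in\Qb[G]$ this number is positive, and it equals $1$ above almost all primes.

\begin{lem}\label{Lem:Growth}
If $f\in\C_v[G]$ has degree at most $m$, then $|f(g)|_v\le\|f\|_v\,e^{m\ell_v(g)}$ for all $g\in G(\C_v)$.
\end{lem}

\begin{proof}
Let $v$ be finite and $g=utu'$. On the torus, $f(usu')=\sum a_\chi\chi(s)$, where each $\chi$ is a sum of at most $m$ weights of $E$. Letting $s$ range over integral points gives $|a_\chi|_v\le\|f\|_v$. Moreover $|\chi(t)|_v\le e^{m\ell_v(g)}$.

Let $v$ be archimedean and $g=u\exp X$. The function $z\mapsto e^{-m\|X\|z}f(u\exp zX)$ is a finite combination of exponentials $e^{\nu z}$ with $\nu\le0$. It is therefore bounded on the right half-plane. Its modulus is at most $\|f\|_v$ on the imaginary axis, hence also at $z=1$.
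\end{proof}

\subsection{Distance to the minimal points}

\begin{lem}\label{Lem:Coercive}
\leavevmode
\begin{enumerate}
\item There is $c_0>0$ such that, for every finite $v$, every $\C_v$-point $Q$ with stable reduction and every $g\in G(\C_v)$, one has $|\iota_v(gQ)|\ge c_0\,\ell_v(g)$.
\item Let $v$ be archimedean and let $Q$ be stable and minimal at $v$. For each $\eta>0$ there is $C_\eta$ such that $\ell_v(g)\le\eta+C_\eta|\iota_v(gQ)|$ for all $g\in G(\C_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Q=[x]$ with $\|x\|_v=1$. In both cases $Q$ is minimal, so $|\iota_v(gQ)|=\log\|gx\|_v$.

(1) Write $g=utu'$, and let $A$ be the set of weights occurring in the reduction of $u'x$. Then $\log\|gx\|_v\ge\max_{\chi\in A}\log|\chi(t)|_v$. By the Hilbert--Mumford criterion, $0$ is interior to the convex hull of $A$. Hence this maximum is at least a positive constant times the corresponding maximum over the weights of $E$, which is $\ell_v(g)$. The configuration of weights does not depend on $v$, and there are finitely many possible $A$.

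(2) For $0\ne X\in i\Lie\U_v$, the function $s\mapsto\log\|\exp(sX)x\|_v$ is convex and has its minimum $0$ at $s=0$. It is strictly convex unless $x$ is an eigenvector of $X$. In that case $Xx=0$, which contradicts stability. So $\log\|\exp(X)x\|_v$ has a positive minimum on the sphere $\|X\|=\eta$, and convexity gives a linear lower bound outside the sphere.
\end{proof}

Let $P$ be as in Theorem \ref{Thm:Rigidity}. By the lemma, the elements $g$ for which $gP$ is minimal at $v$ form a single coset $\U_vg_v$. Thus $\delta_v(gP)=\ell_v(gg_v^{-1})$, and
\begin{equation}\label{Eq:Triangle}
\ell_v(g'g^{-1})\le\delta_v(gP)+\delta_v(g'P)\qquad\text{for all }g,g'\in G(\C_v).
\end{equation}

\begin{lem}\label{Lem:Proper}
Let $\Delta$ be a homogeneous invariant such that $\{\Delta\ne0\}$ consists of stable points. For each $v$ and $\eta>0$, the function $\delta_v$ is bounded on the set of $\C_v$-points $[x]$ with $|\Delta(x)|_v\ge\eta\|x\|_v^{\deg\Delta}$.
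\end{lem}

\begin{proof}
The action on the affine variety $F_\Delta=\{\Delta\ne0\}$ is proper \cite[Corollary 2.5]{MFK}, so $(g,x)\mapsto(gx,x)$ is a finite morphism $G\times F_\Delta\to F_\Delta\times F_\Delta$. The entries of $g$ thus satisfy monic equations whose coefficients are polynomials in $x$, $gx$ and $\Delta(x)^{-1}$. These coefficients are bounded when $\|gx\|_v\le\|x\|_v=1$ and $|\Delta(x)|_v\ge\eta$.
\end{proof}

\section{Rigidity: proof of Theorems \ref{Thm:Closed}, \ref{Thm:Small} and \ref{Thm:Rigidity}}\label{Sec:Rigidity}

\subsection{A vanishing principle}
Let $V$ be a vector space over a number field $L$. Equip it with norms $\|\cdot\|_v$ defined over $L$, almost all of which are the maximum norm in a fixed basis. Let $Y\subset V$ be a closed subvariety. Let $r_v>0$ be numbers depending only on the place of $L$, almost all equal to $1$, such that $\phi_v(y):=\log(\|y\|_v/r_v)$ is non-negative on $Y(\C_v)$.

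\begin{lem}\label{Lem:Vanishing}
Suppose that $f\in\Qb[Y]$ vanishes on $\{y\in Y(\C_{v_0}):\phi_{v_0}(y)=0\}$ for one archimedean place $v_0$. Then there is $\epsilon>0$ such that $f(y)=0$ for every $y\in Y(\Qb)$ with $\int\phi_v(y)\le\epsilon$.
\end{lem}

\begin{proof}
Enlarge $L$ so that $f$ is defined over it, and let $w$ be the place of $L$ below $v_0$. There are $m$ and numbers $c_v\ge0$, almost all zero, with $\log|f|_v\le c_v+m\phi_v$. Choose $A$ with $n_wA>\int c_v$.

For $v\mid w$, the compact sets $\{\phi_v\le\eta\}$ decrease to $\{\phi_v=0\}$ as $\eta\to0$. Hence $\log|f|_v\le-A$ on one of them, and so $\log|f|_v\le-A+m'\phi_v$ everywhere, for some $m'\ge m$. If $f(y)\ne0$, the Product Formula gives
$$0\le-n_wA+\int c_v+m'\int\phi_v(y).$$
This bounds $\int\phi_v(y)$ below by a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Closed}]
Let $P=[x]$, and let $Y\subset F$ be the set of vectors on which all invariants take the same values as on $x$. Each point of the fibre has a representative $y\in Y$. By \cite[Theorem 1.20]{Mac}, the function $r_v$ is constant on $Y(\C_v)$. With $r_v=r_v(x)$ we get $\int\phi_v(y)=h([y])-\hM(\pi(P))$. At an archimedean place, a minimal vector has closed orbit \cite{KN}. It remains to apply Lemma \ref{Lem:Vanishing} to generators of the ideal of the closed orbit of $Y$.
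\end{proof}

\subsection{Small points of the group}

\begin{proof}[Proof of Theorem \ref{Thm:Small}]
Let $S_\epsilon=\{g\in G(\Qb):\ell(g)\le\epsilon\}$. By noetherianity, the Zariski closure $N$ of $S_\epsilon$ is the same for all $\epsilon$ in some interval $(0,\epsilon_0]$. Since $S_\epsilon S_\epsilon^{-1}\subset S_{2\epsilon}$, it is a subgroup, and (1) holds. Let $T$ be its identity component. Then $S_\epsilon\cap T$ is dense in $T$ for every $\epsilon>0$. For archimedean $v$ put $T_v=T(\C_v)\cap\U_v$. By Lemma \ref{Lem:Vanishing}:
\begin{quote}
$(*)$ a regular function over $\Qb$ on $T$ (resp.\ $T\times T$) that vanishes on $T_v$ (resp.\ $T_v\times T_v$) is zero.
\end{quote}

\emph{First step: $T$ is solvable.} The Product Formula gives a constant $\beta$ with $\int\log\|a\|_v\ge\beta$ for all non-zero $a\in\End(E)\otimes\Qb$. Choose $\eta>0$ with $\log2\eta<\beta$. By Thom's theorem \cite{Tho}, there is a non-trivial word $W$ in the free group on two letters such that $\|W(u,u')-1\|\le\eta$ for all unitary matrices $u,u'$ of size $\dim E$. The compactness argument of Lemma \ref{Lem:Vanishing} gives, at archimedean places,
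$$\log\|W(g,g')-1\|_v\le\log2\eta+C(\ell_v(g)+\ell_v(g')).$$
At finite places the same holds without the term $\log2\eta$. Integrating, we find $W(g,g')=1$ for $g,g'\in S_\epsilon$ and $\epsilon$ small. So $T$ satisfies a non-trivial law and contains no non-abelian free group. Being connected, it is solvable.

\emph{Second step: $T$ is a torus.} A compact subgroup of a connected solvable complex linear group is commutative. By $(*)$ applied to the entries of $gg'-g'g$, the group $T$ is commutative. It is then the product of a torus and a vector group. The projection to the vector group kills $T_v$, so it is zero by $(*)$.

Again by $(*)$, no non-trivial character of $T$ is trivial on $T_v$. Hence $T_v$ is the maximal compact subgroup of $T(\C_v)$, and the weight spaces of $E$ are orthogonal. This proves (2) at archimedean places.

\emph{Third step: finite places.} Let $e_\chi$ be the projectors onto the weight spaces. They are defined over a number field $L$. It suffices to show $\|e_\chi\|_w\le1$ for each finite place $w$ of $L$.

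Choose $t_i\in T(\Qb)$ with $\ell(t_i)\to0$ such that, for any two weights $\chi\ne\chi'$, the numbers $\alpha_i=\chi(t_i)/\chi'(t_i)$ are pairwise distinct and different from $1$. Their Weil heights are at most $2\ell(t_i)$. Their conjugates over $L$ therefore equidistribute to the Gauss point at $w$ \cite{BR,CL,FRL}. In particular, for fixed $\rho<1$, the mass of the places $v\mid w$ with $|\alpha_i-1|_v\le\rho$ tends to $0$.

For large $i$ there is thus a place $v\mid w$ at which $e^{\ell_v(t_i)}\le\rho^{-1}$ and all the $|\alpha_i-1|_v$ exceed $\rho$. The identity
$$e_\chi=\prod_{\chi'\ne\chi}\frac{\chi'(t_i)^{-1}t_i-1}{\chi'(t_i)^{-1}\chi(t_i)-1}$$
gives $\|e_\chi\|_w\le\rho^{-3\dim E}$. Let $\rho$ tend to $1$.
\end{proof}

\subsection{Points with potentially stable reduction}

\begin{proof}[Proof of Theorem \ref{Thm:Rigidity}]
Let $\mathfrak a=\Hom(X^*(T),\R)$, and define $\Log_v:T(\C_v)\to\mathfrak a$ by $\langle\chi,\Log_vt\rangle=\log|\chi(t)|_v$. By Theorem \ref{Thm:Small} (2), we have $\ell_v(t)=|\Log_vt|$ for a norm on $\mathfrak a$ that does not depend on $v$. In particular $\ker\Log_v\subset\U_v$, so the weight decomposition of $F$ under $T$ is orthogonal at every place. For a stable point $Q=[x]$ it follows that $|\iota_v(tQ)|=\Phi_v(\Log_vt)$, where
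$$\Phi_v(\xi)+\log r_v(x)=\begin{cases}\max_\chi\big(\langle\chi,\xi\rangle+\log\|x_\chi\|_v\big)&\text{if $v$ is finite,}\\[3pt] \frac12\log\sum_\chi e^{2\langle\chi,\xi\rangle}\|x_\chi\|_v^2&\text{if $v$ is archimedean.}\end{cases}$$
The function $\Phi_v$ is continuous and non-negative. It is proper because $Q$ is stable.

Suppose that $Q$ satisfies (1)--(3), and let $L$ be a field of definition of $Q$ over which $T$ is defined and split. By Dirichlet's unit theorem and (3), the family $(\Log_vt_v)_{v\mid\infty}$ is a limit of families $(\Log_vs_i)_{v\mid\infty}$, where the coordinates of $s_i\in T(\Qb)$ are radicals of units of $L$. Then $\int|\iota_v(s_iQ)|\to0$, so $P$ is tight by \eqref{Eq:Fundamental}.

Conversely, let $g_i\in G(\Qb)$ satisfy $\int|\iota_v(g_iP)|\to0$. Lemma \ref{Lem:Coercive} gives $\delta(g_iP)\to0$. By \eqref{Eq:Triangle} and Theorem \ref{Thm:Small}, we have $g_ig_k^{-1}\in N$ for large $i,k$. Since $N/T$ is finite, we may pass to a subsequence and assume $g_iP=s_iQ$, with $s_i\in T(\Qb)$ and $Q$ a fixed translate of $P$. Take $L$ as above.

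Each place of $L$ has positive mass, so each $\Phi_v$ has minimum $0$. If $v$ lies above $p$, then $\Phi_v$ is piecewise affine with integral slopes and constant terms in $\Q\log p$. Hence at every place the minimum is attained at some $\xi_v=\Log_vt_v$. By \eqref{Eq:Triangle} this point is unique, it is $0$ wherever $Q$ is minimal, and
$$|\Log_vs_i-\xi_v|\le\delta_v(s_iQ).$$
As $\int\Log_vs_i=0$, letting $i\to\infty$ gives $\int\xi_v=0$. The class group of $L$ is finite, so there is $s\in T(\Qb)$ with $\Log_vs=\xi_v$ at all finite places. The translate $sQ$ satisfies (1)--(3).
\end{proof}

\section{Flexibility: proof of Theorem \ref{Thm:Flexibility}}\label{Sec:Flexibility}

In this section $G$ is semi-simple. It acts on $\Qb[G]$ by right translations. A suitable product of root subgroups gives a dominant morphism $\psi:\A^r\to G_{\Qb}$, which we fix.

\subsection{Two properties of the degree}

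\begin{lem}\label{Lem:Degree}
There are constants $C_0,C_1$ such that, for every non-zero $f\in\Qb[G]$:
\begin{enumerate}
\item $\int\log\|f\|_v\ge-C_0\deg f$;
\item $\deg f\le C_1\max|\chi|$, where $\chi$ ranges over the highest weights of the $G$-module generated by $f$, and $|\cdot|$ is a fixed norm.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The points $\psi(\zeta_1,\dots,\zeta_r)$, with $\zeta_i$ roots of unity, are Zariski dense, and $\ell$ is bounded on them by some $C_0$. Choose one at which $f$ does not vanish. Then apply the Product Formula and Lemma \ref{Lem:Growth}.

(2) The $\chi$-isotypic part of $\Qb[G]$ consists of the matrix coefficients of the simple module $V_\chi$. Let $\chi_1,\dots,\chi_s$ be non-zero generators of the monoid of dominant weights, and write $\chi=\sum k_i\chi_i$. Since $G$ is semi-simple, $\sum k_i=O(|\chi|)$. As $V_\chi$ is a summand of $\bigotimes V_{\chi_i}^{\otimes k_i}$, its matrix coefficients have degree $O(\sum k_i)$.
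\end{proof}

\subsection{A criterion for tightness}
Let $\lambda$ be a one-parameter subgroup of $G_{\Qb}$ and let $f\ne0$. Write $f(g\lambda(t))=\sum_kf_k(g)t^k$, and let $\wt_\lambda(f)$ be the largest $k$ with $f_k\ne0$.

\begin{deff}
Let $c>0$. A finite set $\Lambda$ of one-parameter subgroups is \emph{$c$-spanning} if $\max_{\lambda\in\Lambda}\wt_\lambda(f)\ge c\deg f$ for all non-zero $f\in\Qb[G]$.
\end{deff}

For $P$ stable we put
$$\kappa_v(P,\lambda):=\sup_{t\in\C_v,\ |t|_v\ge1}\big(c\log|t|_v-\delta_v(\lambda(t)P)\big).$$
This is large when $P$ stays minimal along a long piece of $\lambda$. One always has $\kappa_v(P,\lambda)\ge-\delta_v(P)$, so its integral is defined in $(-\infty,+\infty]$.

\begin{prop}\label{Prop:Criterion}
Let $\Lambda$ be $c$-spanning. There is a constant $C_\Lambda$ such that every stable $\Qb$-point $P$ satisfying
$$\int\kappa_v(P,\lambda)\ge C_\Lambda\qquad\text{for all }\lambda\in\Lambda$$
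is densely tight.
\end{prop}

We need the equality of the essential minimum and the asymptotic maximal slope, due to Balla\"y. Combined with Minkowski's theorem, it takes the following form.

\begin{theo}[\cite{Bal}]\label{Thm:Ballay}
Let $Z$ be a normal, geometrically integral projective variety over a number field, and let $\overline{\mathcal L}$ be an ample line bundle with a semi-positive adelic metric. Let $\zeta$ be the infimum of the numbers $\tau$ such that the points of height at most $\tau$ are Zariski dense. Then
$$\zeta=\sup\Big\{-\frac1k\int\log\|s\|_{v,\sup}\ :\ k\ge1,\ 0\ne s\in\Gamma(Z,\mathcal L^{\otimes k})\Big\}.$$
\end{theo}

\begin{proof}[Proof of Proposition \ref{Prop:Criterion}]
Let $b_v$ be the supremum of $\ell_v(\lambda(z))$ over $\lambda\in\Lambda$ and $|z|_v=1$. It is finite, and zero above almost all primes. We take $C_\Lambda=C_0+\int b_v$. For $0\ne f\in\Qb[G]$ put
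$$M_v(f):=\sup\{|f(g)|_v: g\in G(\C_v),\ gP\text{ is minimal at }v\}.$$

\emph{First step: $\int\log M_v(f)\ge0$.} Let $m=\deg f$. If $m=0$, this is the Product Formula. Otherwise choose $\lambda\in\Lambda$ with $k=\wt_\lambda(f)\ge cm$. Let $|t|_v\ge1$, and let $a\in G(\C_v)$ be such that $a\lambda(t)P$ is minimal. The function $g\mapsto f(ga\lambda(t))$ is bounded by $M_v(f)$ on $\U_v$. Apply Lemma \ref{Lem:Growth} to it at $g=u\lambda(z)a^{-1}$, with $u\in\U_v$ and $|z|_v=1$. We get
$$|f(u\lambda(zt))|_v\le M_v(f)\,e^{m(b_v+\ell_v(a))}.$$
By Cauchy's inequality in the variable $z$, the right-hand side also bounds $\|f_k\|_v|t|_v^k$. Optimising over $a$ and $t$ gives
$$\log M_v(f)\ge\log\|f_k\|_v+m\big(\kappa_v(P,\lambda)-b_v\big).$$
The function $f_k$ is non-zero and has degree at most $m$. Lemma \ref{Lem:Degree} (1) now yields $\int\log M_v(f)\ge m(-C_0+C_\Lambda-\int b_v)=0$.

\emph{Second step.} Let $P=[x]$. Let $Z$ be the normalisation of the closure of its orbit, with the pull-back of $\mathcal O(1)$ and of its metric. A non-zero section $s$ of $\mathcal O(k)$ on $Z$ defines a non-zero regular function $f(g)=\langle s(gP),(gx)^{\otimes k}\rangle$ on $G$. It satisfies $M_v(f)\le\|s\|_{v,\sup}\,r_v(x)^k$. By the first step and \eqref{Eq:Fundamental},
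$$-\frac1k\int\log\|s\|_{v,\sup}\le\hM(\pi(P)).$$
Theorem \ref{Thm:Ballay} gives $\zeta\le\hM(\pi(P))$. The orbit is a dense open subset of $Z$, so $P$ is densely tight.
\end{proof}

\subsection{A zero estimate}

\begin{prop}\label{Prop:Zero}
Let $\lambda_0$ be a one-parameter subgroup which projects non-trivially to each simple factor of the adjoint group. There are $c>0$ and $D\ge1$ such that, for all subsets $S_1,\dots,S_r\subset\Qb$ with $D$ elements, the set
$$\{\psi(y)\lambda_0\psi(y)^{-1}:y\in S_1\times\dots\times S_r\}$$
is $c$-spanning.
\end{prop}

\begin{proof}
Let $f$ have degree $m\ge1$. Let $M$ be the module it generates and $J$ the largest weight of $\lambda_0$ on $M$. Choose a Borel subgroup for which $\lambda_0$ is dominant. By hypothesis, $\lambda_0$ is positive on all non-zero dominant weights. Lemma \ref{Lem:Degree} (2) thus gives $J\ge2cm$, with $c>0$ independent of $f$.

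Let $\theta$ be a non-zero linear form on $M$ that kills all weight spaces of $\lambda_0$ except the one of weight $J$. Since $f$ generates $M$, the function $\Theta(\gamma)=\theta(\gamma^{-1}f)$ is not identically zero. It has degree at most $m$ as a function of $\gamma^{-1}$. Hence $R=\Theta\circ\psi$ is a non-zero polynomial of degree at most $C_2m$, where $C_2$ depends only on $\psi$.

Let $q>0$ be the largest weight of $\lambda_0$ on $\Lie G$. Fix $\gamma$ and put $k=\wt_{\gamma\lambda_0\gamma^{-1}}(f)$. The weights of $\lambda_0$ in $\gamma^{-1}f$ are at most $k$, and an element $X\in\Lie G$ raises weights by at most $q$. So $\theta(X^i\gamma^{-1}f)=0$ whenever $k+iq<J$. In other words, $\Theta$ vanishes at $\gamma$ to order at least $(J-k)/q$. If $\gamma=\psi(y)$, the same is true of $R$ at $y$.

On the other hand, $R$ has order at most $rC_2m/D$ at some point of $S_1\times\dots\times S_r$. To see this, choose $y_1\in S_1$ such that $Y_1-y_1$ divides $R$ at most $C_2m/D$ times. Remove this factor, set $Y_1=y_1$, and continue with the next variable. At the resulting point $k\ge J-qrC_2m/D$, which is at least $cm$ when $D\ge qrC_2/c$.
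\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{Thm:Flexibility}]
Let $[x_0]$ and $\lambda_0$ be the point and the subgroup given by the hypothesis. By semi-stability, $\lambda_0$ fixes the vector $x_0$. Let $K'\supset K$ be a number field over which $x_0$, $\lambda_0$ and $\psi$ are defined, and take $c,D$ from Proposition \ref{Prop:Zero}.

Choose $y=(y_1,\dots,y_r)$ such that each $y_i$ has degree $D$ over $K'$ and $L=K'(y)$ has degree $D^r$. One may take $D$-th roots of successive primes, each unramified in the field already constructed. The conjugates of $y$ over $K'$ then form a product $S_1\times\dots\times S_r$. Put
$$\lambda=\psi(y)\lambda_0\psi(y)^{-1},\qquad x_1=\psi(y)x_0,\qquad P_1=[x_1].$$
The set $\Lambda$ of conjugates of $\lambda$ over $K'$ is $c$-spanning. If $P$ is a $K$-point, all its elements give the same value of $\int\kappa_v(P,\cdot)$. It therefore suffices to bound this integral for $\lambda$ itself.

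Let $q'\ge1$ bound the weights of $\lambda$ on $F$. At almost every finite place $w$ of $L$, the point $P_1$ has semi-stable reduction, and $\lambda(t)$ has norm at most $|t|_w^{q'}$ on $F$ for $|t|_w\ge1$. Choose such a $w$ above a place $\mathfrak p$ of $K$ that splits completely in $L$. There are infinitely many such $\mathfrak p$. Through $w$, we view $P_1$ as a $K_{\mathfrak p}$-point.

Let $P=[x]$ be a stable $K$-point with $\rho=\dist_{\mathfrak p}(P,P_1)<1$. Rescale so that $\|x_1\|_w=1$ and $\|x-x_1\|_w\le\rho$. If $1\le|t|_w^{q'}<\rho^{-1}$, then
$$\|\lambda(t)x-x_1\|_w=\|\lambda(t)(x-x_1)\|_w<1 .$$
So $\lambda(t)P$ has the same reduction as $P_1$, and it is minimal at $w$. Using $\kappa_v\ge-\delta_v$ at the other places of $L$, we obtain
$$\int\kappa_v(P,\lambda)\ge\frac{n_wc}{q'}\log\frac1\rho-\delta(P).$$
For a suitable $C$, this is at least $C_\Lambda$ whenever $\rho\le e^{-C(1+\delta(P))}$. Proposition \ref{Prop:Criterion} concludes the proof.
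\end{proof}

\section{Densities}\label{Sec:Densities}

In this section $K=\Q$. We use Ekedahl's sieve \cite{Eke}, in the form of \cite[Lemmas 20 and 21]{PS}. Let $Y\subset\A^N_\Z$ be a closed subscheme whose generic fibre has codimension at least $2$.
\begin{enumerate}
\item[(S1)] The upper density of the vectors lying in $Y$ modulo some prime $p>z$ tends to $0$ as $z\to\infty$.
\item[(S2)] Let $\Omega_\infty\subset\R^N$ be a non-empty open semi-algebraic cone. Let $\Omega_p\subset\Z_p^N$ be non-empty compact open sets, equal to $\{x:x\bmod p\notin Y\}$ for almost all $p$. Then the integral vectors lying in all these sets have positive density.
\end{enumerate}

\subsection{Tight points of positive density}

\begin{proof}[Proof of Corollary \ref{Cor:Positive}]
The null cone has codimension at least $2$. Otherwise, the equation $I$ of one of its components would be an invariant dividing all homogeneous invariants of positive degree. The ring of invariants would be generated by $I$, and the quotient would be a point. This is impossible, since stable and strictly semi-stable points have different images.

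Take $p$, $P_1$ and $C$ from Theorem \ref{Thm:Flexibility}. Let $\Delta$ be a non-zero homogeneous invariant over $\Q$ vanishing on the non-stable locus. At large primes other than $p$, we require semi-stable reduction. At the finitely many remaining places $v\ne p$, including $\infty$, we choose $\Omega_v$ on which $|\Delta(x)|_v/\|x\|_v^{\deg\Delta}$ is bounded below. By Lemma \ref{Lem:Proper}, these conditions bound $\sum_{v\ne p}\delta_v$ by a constant $B$.

Finally, let $\Omega_p$ consist of the primitive vectors at distance at most $e^{-C(1+B)}$ from $P_1$. They have semi-stable reduction, so $\delta_p=0$. By Theorem \ref{Thm:Flexibility}, every vector satisfying all these conditions is densely tight. We conclude by (S2).
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Trichotomy} (1) and (3)}
In these two cases $(n-1)(d-2)>2$. Let $\Delta$ be the discriminant and take $\mathcal E=\Z^n\oplus(\Z^n)^\vee$. The torus $T$ of Theorem \ref{Thm:Small} is then the diagonal torus, since $N$ contains all its torsion points.

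The non-stable forms make up a closed subscheme $Y$ over $\Z$, whose generic fibre has codimension at least $2$. For $n=2$ this is because a non-stable form has a triple root. For $n\ge3$, the locus $Y$ lies in the irreducible hypersurface $\Delta=0$, whose general member has only an ordinary node. By Park's criterion \cite{Par}, a hypersurface of degree $d$ in $\P^{n-1}$ with minimal exponent greater than $n/d$ is stable. A node has minimal exponent $(n-1)/2>n/d$, so $Y$ is a proper subset of this hypersurface.

\begin{prop}\label{Prop:DensityZero}
If $(n-1)(d-2)>2$, the tight forms with potentially stable reduction at all primes have density $0$.
\end{prop}

\begin{proof}
By (S1) and Lemma \ref{Lem:Proper}, the upper density of $\{f:\delta(f)>B\}$ tends to $0$ as $B\to\infty$. So we may fix $B$ and consider only smooth forms $f$ with $\delta(f)\le B$.

For such a form as in the statement, put $\|u\|_{f,v}=\|g_vu\|_v$ for $u\in\C_v^n$, where $g_vf$ is minimal at $v$. By Lemma \ref{Lem:Coercive} this norm is canonical. Hence $h_f(u)=\int\log\|u\|_{f,v}$ is a Galois-invariant height on $\P^{n-1}(\Qb)$. It differs from the standard height by at most $B$.

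By Theorem \ref{Thm:Rigidity}, there is a basis $u_1,\dots,u_n$ of $\Qb^n$ which is orthogonal for all these norms and satisfies $h_f(u_i)=0$. A vector with at least two non-zero coordinates in this basis has $h_f\ge\frac12\log2$, by the inequality of arithmetic and geometric means and the Product Formula. So the Galois group permutes the points $[u_i]$. They have degree at most $n$ and standard height at most $B$, and thus belong to a finite set independent of $f$.

Fix an embedding $\Qb\subset\C$. It remains to show that, for given non-zero $u,u'\in\C^n$, the smooth real forms for which $u\perp u'$ with respect to $\|\cdot\|_{f,\infty}$ lie in a hypersurface. They form a semi-algebraic set, so it suffices to prove that it has no interior point $f$.

The norm $\|\cdot\|_{f,\infty}$ is given by a real symmetric matrix $S$, by uniqueness. Moving an interior point by $\SL_n(\R)$ would give ${}^tu\,({}^tgSg)\,\overline{u'}=0$ for all real $g$ near $1$. The matrices ${}^tgSg$ span the symmetric matrices. Hence the product $u\cdot\overline{u'}$ would vanish in $\Sym^2\C^n$, which is absurd.
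\end{proof}

For binary forms of odd degree, semi-stability and stability coincide in every characteristic. Every smooth form therefore has potentially stable reduction everywhere, and (1) follows.

Let us prove (3). Smooth forms of every degree exist over every finite field; this is clear for $n=2$, and for $n\ge3$ see \cite[11.4.6]{KS}. By (S2), the forms with stable reduction at all primes have positive density. Almost none of them is tight, by Proposition \ref{Prop:DensityZero}. This gives the bound on the upper density.

For the lower density it suffices, by Corollary \ref{Cor:Positive}, to exhibit a strictly semi-stable form. If $d$ is even, take $(x_1^2+\dots+x_n^2)^{d/2}$. If $d$ is odd and $n\ge3$, put $m=(x_1x_2)^{(d-1)/2}x_3$ and
$$f=m+c_3x_3^d+\dots+c_nx_n^d ,\qquad c_i\ge0 .$$
This form is fixed by $\diag(t,t^{-1},1,\dots,1)$. The products $\langle x_i\partial_kf,f\rangle$ vanish for $i\ne k$. For $i=k$ they are
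$$\tfrac{d-1}2\|m\|^2,\quad \tfrac{d-1}2\|m\|^2,\quad \|m\|^2+dc_3^2,\quad dc_4^2,\ \dots,\ dc_n^2,$$
and we choose the $c_i$ to make them equal. The moment map then vanishes at $f$, so $f$ is semi-stable \cite{KN}. \qed

\subsection{Binary quartics and ternary cubics}
Let $(n,d)=(2,4)$ or $(3,3)$.

\subsubsection{The pencil}
We recall some classical facts; see \cite{AD} for cubics. Put $f_\infty=(x_1\cdots x_n)^{d/n}$ and $f_a=x_1^d+\dots+x_n^d+af_\infty$. The orbits of smooth forms in $\P(F)(\Qb)$ are classified by the invariant $j$, and
$$j(f_a)=\frac{16(a^2+12)^3}{(a^2-4)^2}\quad(n=2),\qquad j(f_a)=-\frac{a^3(a^3-216)^3}{(a^3+27)^3}\quad(n=3).$$
In characteristic different from $n$, the singular members of the pencil correspond to the $n+1$ poles of this function, including $\infty$.

Let $\omega$ be a primitive $n$-th root of unity. Let $\sigma=\diag(1,\sqrt{-1})$ if $n=2$, and $\sigma=\diag(1,1,\omega)$ if $n=3$. Put $\gamma_0=1$. For $1\le k\le n$, let $\gamma_k\in\SL_n(\Qb)$ be a scalar multiple of $\sigma^k\cdot(\omega^{il})_{0\le i,l<n}$. These matrices preserve the pencil and carry $f_\infty$ to its $n+1$ singular members. They belong to $\U_v$ for every $v\nmid n$. A direct computation shows that the Lie algebras of the tori $\gamma_kT\gamma_k^{-1}$, with $T$ the diagonal torus, span $\mathfrak{sl}_n$.

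\begin{lem}
The set $\Lambda$ of all $\gamma_k\alpha^\vee\gamma_k^{-1}$, with $\alpha^\vee$ a coroot of $T$, is $c$-spanning for some $c>0$.
\end{lem}

\begin{proof}
Fix $\Qb\subset\C$. The differentials $H_\lambda$ of the elements of $\Lambda$ span the traceless hermitian matrices, and they act by symmetric operators on $\C[G]\subset L^2(\SU(n))$. Let $\phi\in\Qb[G]$ be non-zero, let $k=\max_\lambda\wt_\lambda(\phi)$, and let $\phi_\chi\ne0$ be an isotypic component of $\phi$. Since $\Lambda$ is stable under inversion, $\|H_\lambda\phi_\chi\|_{L^2}\le k\|\phi_\chi\|_{L^2}$ for all $\lambda$. So the eigenvalue of the Casimir operator on $\phi_\chi$, which is at least $|\chi|^2$, is $O(k^2)$. Apply Lemma \ref{Lem:Degree} (2).
\end{proof}

\begin{prop}\label{Prop:GenusOne}
There is $N_0$ with the following property. Let $j\in\Q$. Suppose that the prime-to-$n$ part $N'$ of $\den(j)$ is at least $N_0$, and that the equation $j(f_a)=j$ is irreducible over $\Q$. Then the forms of invariant $j$ are densely tight.
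\end{prop}

\begin{proof}
Let $a$ be a solution, and define $a_k$ by $\gamma_k^{-1}[f_a]=[f_{a_k}]$. We bound $\kappa_v(f_a,\lambda)$ from below for $\lambda=\gamma_k\alpha^\vee\gamma_k^{-1}$.

Let $v$ be archimedean. The form $f_a$ is fixed by the irreducible unitary group generated by the cyclic shift and $\diag(1,\dots,\omega^{n-1})$. Its moment map is thus a traceless scalar matrix, hence zero. So $f_a$ is minimal and $\kappa_v\ge0$.

Let $v\mid n$. If $|a_i|_v>1$ for some $i$, then $\gamma_i^{-1}[f_a]$ reduces to $[f_\infty]$ and is minimal. Otherwise $a$ avoids fixed neighbourhoods of the poles of $j$, and Lemma \ref{Lem:Proper} applies. In both cases $\kappa_v\ge-C_3$ for an absolute constant $C_3$.

Let $v$ be finite and prime to $n$. All members of the reduced pencil are semi-stable, so $f_a$ is minimal. If $1\le|t|_v^d<|a_k|_v$, then $\alpha^\vee(t)[f_{a_k}]$ reduces to $[f_\infty]$, and $\lambda(t)f_a$ is minimal too. Hence $\kappa_v\ge\frac cd\log^+|a_k|_v$. Altogether,
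$$\int\kappa_v(f_a,\lambda)\ge\frac cd\,\eta_k-C_3,\qquad\text{where }\eta_k=\int_{v\nmid n\infty}\log^+|a_k|_v .$$

If $v\nmid n\infty$ and $|j|_v>1$, the reduction of $[f_a]$ is singular. Then $|a_i|_v>1$ for some $i$, and $|j|_v=|a_i|_v^n$. Thus $\log N'\le n\sum_i\eta_i$. The $a_i$ are roots of one irreducible equation, so the $\eta_i$ are equal, and $\eta_k\ge\log N'/(n(n+1))$. Proposition \ref{Prop:Criterion} applies when $N'$ is large enough.
\end{proof}

\subsubsection{Proof of Theorem \ref{Thm:Trichotomy} (2)}
We check the two hypotheses of Proposition \ref{Prop:GenusOne} for almost all forms. The general fibre of $j$ on $F$ is a $\GL_n$-orbit, so $\Q(j)$ is algebraically closed in $\Q(F)$. The equation $j(f_a)=j$ is irreducible over $\Q(j)$, hence over $\Q(F)$. By Hilbert's irreducibility theorem it remains irreducible outside a thin set of forms, and such a set has density $0$ \cite[\S 3.4]{Ser}.

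Up to a constant, $j=c_4^3/\Delta$, where $\Delta$ is absolutely irreducible and does not divide the invariant $c_4$. By the Lang--Weil estimate, the condition $\Delta\equiv0\not\equiv c_4\pmod p$ has density asymptotic to $1/p$. These conditions are independent for distinct primes, and $\sum1/p$ diverges. Hence, for almost all forms, $\den(j)$ has a prime factor greater than $\max(N_0,3)$. \qed

\subsubsection{Proof of Theorem \ref{Thm:Cubics}}
By Proposition \ref{Prop:GenusOne}, the infimum is the height on the quotient. Normalise $c_4$ and $\Delta$ as in \cite{ARVT}, so that they have integral coefficients and take their usual values on Weierstrass cubics. Then $\Delta(f_a)=-(a^3+27)^3$. By \eqref{Eq:Fundamental} and the Product Formula, the height on the quotient is
$$\int\log\frac{r_v(f)}{|\Delta(f)|_v^{1/12}},$$
and the integrand depends only on $j$ and $v$.

At a finite place we compute it on an integral Weierstrass cubic over $\C_v$ with $\max(|c_4|_v,|\Delta|_v)=1$. This cubic is minimal and has norm $1$, so the integrand is $\frac1{12}\log^+|j|_v$. At an archimedean place we compute it on the minimal form $f_a$, for which $\|f_a\|^2=3+|a|^2/6$. Adding these contributions gives the formula. \qed

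\end{document}
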